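# One-Way Matchings and a Tight Algorithmic Metatheorem for Directed Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Oliveira Oliveira [Discrete Applied Mathematics, Vol 204, 2016] showed that unions of $k$ directed paths satisfying a monadic second order sentence can be counted in polynomial time on digraphs of constant directed treewidth. In this work we replace the restriction to unions of paths by a much weaker one: a bound $m$ on the size of a matching across a small directed separation of the subgraph. The exponent of our algorithm is $O(m+1)$. It is independent of the directed treewidth, and it is optimal under the Exponential Time Hypothesis. Unless FPT = W[1], our condition describes exactly the classes of subgraphs that admit such a metatheorem, among all classes that have bounded treewidth, or are acyclic, or are closed under subdivision. For acyclic input digraphs we classify all recursively enumerable classes. Finally, we show that directed treewidth is bounded by a function of the tree-zig-zag number, which answers a question of de Oliveira Oliveira.

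**Keywords:** Directed Treewidth, Monadic Second Order Logic, Subgraph Counting, Algorithmic Metatheorems

## 1. Introduction

Johnson, Robertson, Seymour and Thomas [13] introduced directed treewidth and showed that Hamiltonicity and $k$-disjoint paths are solvable in polynomial time when it is constant. De Oliveira Oliveira [11] extended these results to a metatheorem. On a digraph $G$ of directed treewidth $w$, it counts in time $f(\varphi,w,k)\cdot|G|^{O(k(w+1))}$ the subgraphs of prescribed size and weight that satisfy an MSO$_2$ sentence $\varphi$ and are the union of $k$ directed paths.

Some restriction on the subgraphs is needed, since the theorems of Courcelle [8] and of Arnborg, Lagergren and Seese [2] have no full analog even on acyclic digraphs. Lopes and Sau [15] recently asked which subgraphs other than paths can be handled. They gave an algorithm for finding a bounded number of stars joined by paths, and proved hardness for several nearby families. In a related direction, Giannopoulou, Kreutzer and Wiederrecht [12] counted perfect matchings in bipartite graphs of bounded perfect matching width.

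In this work we show that the question is governed by the following parameter.

**Definition 1.** A *one-way partition* of a digraph $H$ is a partition $(A,Z,B)$ of $V(H)$, with parts possibly empty, such that no edge goes from $B$ to $A$. The *one-way matching number* $\nu_z(H)$ is the largest size of a matching of edges from $A$ to $B$, over all one-way partitions with $|Z|\le z$.

We write $|G|=|V|+|E|$. Vertices and edges may carry labels from a finite set, which is regarded as part of $\varphi$. The logic CMSO$_2$ extends MSO$_2$ with tests for the size of a set modulo a constant. As in [11], edge weights lie in a commutative semigroup $\Omega$ with identity, of size polynomial in $|V|$.

**Theorem 1 (Main Theorem).** *There is a computable function $f$ with the following property. Given a CMSO$_2$ sentence $\varphi$, numbers $w,m,l\in\mathbb N$, a weighted digraph $G=(V,E,\mu:E\to\Omega)$ of directed treewidth at most $w$, and $\alpha\in\Omega$, one can count in time*
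$$f(\varphi,w,m)\cdot|G|^{O(m+1)}$$
*the subgraphs $H$ of $G$ such that*

1. *$H\models\varphi$,*
2. *$\nu_{6w+10}(H)\le m$,*
3. *$H$ has $l$ vertices,*
4. *$H$ has weight $\alpha$.*

The constant in the exponent does not depend on $\varphi$, $w$ or $m$. We prove the theorem for weights in any commutative semiring (Theorem 7).

### 1.1. Applications

A digraph is *symmetric* if the reverse of each of its edges is also an edge.

**Proposition 1.** *Let $H$ be the union of $k$ directed paths, $s$ arbitrarily oriented stars, any number of directed cycles, and a symmetric digraph. Suppose that each vertex is an inner vertex of at most $c$ of the paths and cycles. Then $\nu_z(H)\le k+s+cz$.*

*Proof.* Let $(A,Z,B)$ be a one-way partition. Between two edges from $A$ to $B$, a path has an inner vertex in $Z$. A cycle also visits $Z$ after each such edge. So the paths and cycles contain at most $k+c|Z|$ edges from $A$ to $B$. Each star contributes at most one edge to a matching. The symmetric part has no edge from $A$ to $B$. ∎

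#### 1.1.1. First Examples

**Unions of paths.** Being a union of $k$ paths is expressible in MSO$_2$. Taking $c=k$ and $m=k(6w+11)$ gives the main theorem of [11]. For internally disjoint paths the exponent drops to $O(k+w+1)$, whatever the property $\varphi$.

**Stars and paths.** The patterns of [15] consist of $s$ disjoint stars and $k$ internally disjoint paths between their centers, so $\nu_z\le k+s+z$. Use one label for each path, and two labels for the in-leaves and out-leaves of each star. Record the number of vertices with each label by an indeterminate. Theorem 7 then counts the labelled copies of the pattern with exponent $O(k+s+w+1)$, under any additional CMSO$_2$ constraint.

**Undirected graphs.** Symmetric subgraphs have $\nu_z=0$. Thus the case $m=0$ contains the fixed-parameter tractability of MSO$_2$ subgraph counting on graphs of bounded treewidth [2], although not its linear running time.

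#### 1.1.2. New Applications

**Arbitrarily many cycles.** An Eulerian digraph of maximum out-degree $d$ is a union of edge-disjoint cycles, so $\nu_z\le dz$. Hence we can count, with exponent $O(d(w+1))$, the Eulerian subgraphs of out-degree at most $d$ that have any given CMSO$_2$ property. For instance, we can count spanning $d$-regular subgraphs that are planar, or that have no directed cycle of even length. Such subgraphs need not be unions of boundedly many paths and stars. Counting cycle covers, which is closely related to [12], is the simplest case.

### 1.2. Hardness Results

Let $\mathcal D_w$ be the class of digraphs of directed treewidth at most $w$. Let $\mathcal H$ and $\mathcal G$ be classes of digraphs. We say that $\mathcal H$ is *tractable on $\mathcal G$* if, for some computable $f$ and constant $c$, the following problem is solvable in time $f(\varphi)\cdot|G|^c$. The input is a labelled digraph $G\in\mathcal G$ and a CMSO$_2$ sentence $\varphi$, with the promise that all models of $\varphi$ belong to $\mathcal H$ once labels are erased. The output is the number of subgraphs of $G$ satisfying $\varphi$.

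In the next two theorems, $\mathcal H$ is a recursively enumerable class of digraphs without loops or parallel edges.

**Theorem 2.** *Assume FPT ≠ W[1]. The following are equivalent.*

- *(a) For every $w$, the parameter $\nu_w$ is bounded on $\mathcal H\cap\mathcal D_w$.*
- *(b) For every $w$, the class $\mathcal H$ is tractable on $\mathcal D_w$, and $\mathcal H\cap\mathcal D_w$ has bounded treewidth.*

*If $\mathcal H$ consists of acyclic digraphs, or is closed under subdividing edges, the treewidth clause can be omitted from (b).*

On acyclic inputs more classes are tractable. Given a linear order $<$ on $V(H)$, let $H^<$ be the underlying simple graph of $H$ with an edge added between every two consecutive vertices. For acyclic $H$, let $\theta(H)$ be the maximum of $\mathrm{tw}(H^<)$ over all topological orders of $H$.

**Theorem 3.** *Assume FPT ≠ W[1]. The class $\mathcal H$ is tractable on acyclic digraphs if and only if $\theta$ is bounded on its acyclic members.*

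For example, an acyclic digraph with a Hamiltonian path has $\theta(H)=\mathrm{tw}(H)$. Directed paths with nested forward chords are therefore tractable on acyclic digraphs, although $\nu_0$ is unbounded on them.

**Proposition 2.** *Assume the Exponential Time Hypothesis (ETH). The exponent in Theorem 1 cannot be replaced by $o(m)$, even for $w=0$. For unions of $k$ paths it cannot be replaced by $o(k(w+1))$, even if one of $k\ge1$ and $w$ is fixed.*

The metatheorem of [11] also applies to digraphs given with a decomposition of bounded tree-zig-zag number. It was left open there whether this allows unbounded directed treewidth. It does not.

**Theorem 4.** *The directed treewidth of a digraph is bounded by a function of its tree-zig-zag number.*

### 1.3. Proof Techniques and Organization of the Paper

After recalling some facts in Section 2, we prove Theorem 1 in three steps.

1. In Section 3 we show that in an arbitrary ordered digraph one can count the definable subgraphs $H$ for which $H^<$ has bounded treewidth. Decompositions of a given pattern together with its order were used for permutation patterns in [1,3], and a similar idea appears in verification [16]. In our setting the pattern is not given, and each subgraph must be counted exactly once. We achieve this through a canonical version of the separator recursion of Robertson and Seymour [20].
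2. In Section 4 we use the recursion of [13] to represent the vertices of $G$ by subtrees of a tree. The edges of $H$ across each tree edge then have matching number $O(m)$, independently of $w$.
3. In Section 5 we encode the subtrees by labels, in the manner of [2], and apply the first step. This confines the dependence on $w$ to the sentence.

Section 6 contains the hardness proofs. They use Möbius inversion over quotients of the pattern, as in [4,9]. The additional difficulty is to keep the directed treewidth of the input bounded. Section 7 proves Theorem 4.

## 2. Directed Treewidth

Digraphs may have loops and parallel edges, except for the patterns in Section 6. Treewidth always refers to the underlying undirected graph.

A *haven of order $h$* in $G$ assigns to each set $Z$ of fewer than $h$ vertices a strong component $\beta(Z)$ of $G-Z$, so that $Z'\subseteq Z$ implies $\beta(Z)\subseteq\beta(Z')$. We use the following facts from [13].

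- If $\mathrm{dtw}(G)\le w$, then $G$ has no haven of order $w+2$.
- If $G$ has no haven of order $h$, then $\mathrm{dtw}(G)\le3h-2$.
- We have $\mathrm{dtw}(G)\le\mathrm{tw}(G)$. A digraph that becomes acyclic after deleting $w$ vertices has directed treewidth at most $w$.

**Lemma 1.** *Let $\mathrm{dtw}(G)\le w$ and $|S|\le2w+3$. One can find in time $f(w)\cdot|G|^{O(1)}$ a set $Y$ of at most $w+1$ vertices such that each strong component of $G-Y$ contains at most $w+1$ vertices of $S$.*

*Proof.* If there were no such $Y$, the components containing a majority of $S$ would form a haven of order $w+2$. Campos, Lopes, Maia and Sau [6] showed that finding such a balanced separator is fixed-parameter tractable in $|S|$. ∎

**Lemma 2.** *Let $|Z|\le z$, and suppose that each strong component of $G-Z$ is a subgraph of a member of $\mathcal D_d$. Then $\mathrm{dtw}(G)\le3(z+d)+4$.*

*Proof.* Suppose that $\beta$ is a haven of order $z+d+2$ in $G$. Then $Y\mapsto\beta(Z\cup Y)$ is a haven of order $d+2$ in the component $\beta(Z)$. A haven in a subgraph gives a haven of the same order in the whole digraph, by enlarging the components. This is a contradiction. ∎

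The next lemma is the known bound on treewidth in terms of maximum matching width.

**Lemma 3 (Vatshelle [21]).** *Suppose that the vertex set of a graph $X$ is split recursively into two parts, down to single vertices. Suppose that for each set $I$ that arises, every matching between $I$ and its complement has at most $p$ edges. Then $\mathrm{tw}(X)\le3p$.*

## 3. Counting Subgraphs of Ordered Digraphs

Let $\Lambda$ be a finite set of labels, $R$ a commutative semiring, and $\omega:(V\cup E)\times\Lambda\to R$ a function. A *labelled subgraph* is a subgraph $H$ with a label $\lambda(x)$ on each of its vertices and edges. Its weight is $\prod_x\omega(x,\lambda(x))$. It is *admissible* if no factor is zero. Prescribed labels on $G$ are expressed by giving weight zero to all other labels.

Let $\mathrm{val}(G,\omega,\varphi)$ be the total weight of the labelled subgraphs satisfying $\varphi$. A semiring operation counts as one step.

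**Theorem 5 (Ordered Metatheorem).** *Let $G$ be any digraph, given with a linear order $<$ on its vertices. Suppose that every admissible labelled subgraph $H$ satisfying $\varphi$ has $\mathrm{tw}(H^<)\le t$. Then $\mathrm{val}(G,\omega,\varphi)$ can be computed in $f(\varphi,t)\cdot|G|^{O(t+1)}$ steps.*

### 3.1. Frames and Splits

A set $S\subseteq V$ cuts $V\setminus S$ into $|S|+1$ intervals, possibly empty, called its *gaps*. The *ends* of a gap are the at most two elements of $S$ that delimit it.

A *frame* is a pair $(S,J)$, where $|S|\le2t+3$ and $J$ is a set of gaps of $S$. Its *region* is the union of these gaps. A *filling* of the frame is a labelled pair $(U,F)$, where $U$ is a subset of the region and $F\subseteq E$. Each edge of $F$ must have both ends in $U\cup S$ and at least one end in $U$. The weight of a filling is the product over $U\cup F$. The *top frame* has $S=\emptyset$ and region $V$. Its fillings are exactly the labelled subgraphs.

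A *split* of $(S,J)$ consists of the following data:

- a nonempty subset $Y$ of the region, with $|Y|\le t+2$;
- a partition $J_1,\dots,J_r$ of the gaps of $S\cup Y$ into which $Y$ cuts the gaps of $J$;
- sets $S_i\subseteq S\cup Y$ of size at most $2t+3$, where $S_i$ contains the ends of all gaps in $J_i$.

Each $(S_i,J_i)$ is a frame, called a *child*. The regions of the children partition the region of $(S,J)$ minus $Y$.

The split *fits* a filling $(U,F)$ if $Y\subseteq U$ and, for each $i$, every edge of $F$ with an end in the region of $(S_i,J_i)$ has its other end in that region or in $S_i$. By restriction, the fillings fitted by a given split correspond bijectively to the tuples consisting of

$$\text{a labelling of }Y,\qquad\text{a labelled edge set }F_0,\qquad\text{one filling of each child}.\tag{1}$$

Here $F_0$ is any set of edges with both ends in $S\cup Y$ and at least one end in $Y$. Weights multiply under this correspondence.

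The *shape* of a split is obtained from the frame and the split by replacing vertices and gaps with their positions relative to $S\cup Y$. The number of shapes is bounded in terms of $t$. Fix an order on shapes. Compare splits first by $|Y|$, then lexicographically by $Y$, and then by shape. The *canonical split* of a filling is the first split that fits it.

A filling is *reducible* if it is empty, or if it has a canonical split and the resulting fillings of the children are reducible.

**Lemma 4.** *If $\mathrm{tw}(H^<)\le t$, then $H$ is a reducible filling of the top frame.*

*Proof.* Call a filling $(U,F)$ of $(S,J)$ *induced* if $S\subseteq V(H)$, the set $U$ consists of all vertices of $H$ in the region, and $F$ consists of all edges of $H$ with an end in $U$. A split that fits an induced filling produces induced fillings of smaller regions. By induction, it is enough to show that some split fits each nonempty induced filling.

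Since $\mathrm{tw}(H^<)\le t$, there is a set $Y_0$ of at most $t+1$ vertices such that each component of $H^<-Y_0$ contains at most half of $S$ [18]. Each component thus contains at most $t+1$ vertices of $S$. Choose $u\in U$ and set $Y=(Y_0\cap U)\cup\{u\}$.

Consider the gaps into which $Y$ cuts $J$. A gap without vertices of $H$ forms a part on its own, with its ends as the set $S_i$. In any other gap, the vertices of $H$ form a path in $H^<$, and the ends of the gap are adjacent to this path. Group these gaps according to the components $C$ of $H^<[U\setminus Y]$. For the group of $C$, let $S_i$ be the neighbourhood of $C$ in $H^<$.

This neighbourhood is contained in $S\cup Y$ and contains the ends of the gaps. Let $K$ be the component of $H^<-Y_0$ containing $C$. Then $S_i\subseteq Y_0\cup\{u\}\cup(S\cap K)$, so $|S_i|\le2t+3$. The resulting split fits. ∎

### 3.2. Types of Fillings

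We view a filling as a relational structure with universe $U\cup F$. It has the labels, the tail and head relations between $F$ and $U$, and the order on $U$. Unary predicates distinguish vertices from edges and give the number of the gap containing each vertex. Further unary predicates say that the tail, or the head, of an edge is the $j$-th element of $S$. In a *marked* filling, the elements of a set $Y\subseteq U$ with $|Y|\le t+2$ are also named, in order, by unary predicates.

For each shape $\sigma$ there is a first order sentence $\kappa_\sigma$ saying that the split with the marked set $Y$ and shape $\sigma$ is canonical. Indeed, fitting is a first order condition, and a competing split that fits is given by at most $t+2$ elements of $U$ and one of finitely many shapes.

Let $q$ bound the quantifier ranks and moduli in $\varphi$ and in all $\kappa_\sigma$. The *type* of a structure records which CMSO sentences with rank and moduli at most $q$ it satisfies. We use the standard composition theorem [8,17]. It says that there are finitely many types, and that the type of a disjoint union is computable from the types of its summands. It also says that the effect on types of a quantifier-free redefinition of the relations is computable.

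Regard $Y$ and $F_0$ in (1) as structures with unary predicates for labels and positions. The marked filling is obtained from the disjoint union of the pieces in (1) by a quantifier-free redefinition that depends only on the shape. In particular, the order between vertices of different pieces is determined by their gaps and names. Incidences between $Y$ and edges of other pieces are determined by the position predicates. Therefore the shape and the types of the pieces determine both the type of the filling and whether the split is canonical.

### 3.3. Proof of Theorem 5

For each frame and type, we compute the total weight of the reducible fillings of that type. We process frames in increasing order of the size of their regions.

The empty filling contributes weight $1$ to its type. Next consider each split of the frame. Compute the total weight of the sets $F_0$ of each type by adding the candidate edges one at a time, each either absent or present with a label. Then run through all labellings of $Y$, all types of $F_0$, and all types for the children. Keep the combinations that satisfy $\kappa_\sigma$, and add the product of their total weights to the entry of the resulting type.

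By (1), every nonempty reducible filling is counted exactly once, through its canonical split. There are $f(t)\cdot|G|^{2t+3}$ frames and $f(t)\cdot|G|^{t+2}$ splits of each. Finally, add the entries of the top frame over the types that satisfy $\varphi$. By Lemma 4, the sum is $\mathrm{val}(G,\omega,\varphi)$. ∎

## 4. Subtree Layouts

**Definition 2.** A *subtree layout* of $G$ is a rooted tree $T$ with at most two children per node, together with a subtree $T_v$ for each vertex $v$. Its *thickness* is the largest number of subtrees containing one node. An edge $uv$ of $G$ *crosses* an edge $a$ of $T$ if $T_u$ and $T_v$ lie in different components of $T-a$.

A set $Z$ *guards* a disjoint set $I$ if every walk in $G-Z$ that starts and ends in $I$ stays in $I$. Let $\partial I$ be the set of vertices outside $I$ that have both an in-neighbour and an out-neighbour in $I$. Every guard of $I$ contains $\partial I$.

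The next lemma is the reason why $w$ does not appear in the exponent. Although guards have size depending on $w$, deleting only $\partial I$ already leaves a cut with small matchings.

**Lemma 5.** *Let $Z$ guard $I$, with $|Z|\le z$. Let $H$ be a subgraph of $G$ with $\nu_{2z}(H)\le m$. Then every matching of $H$ between $I$ and $V\setminus(I\cup\partial I)$ has at most $4m$ edges.*

*Proof.* The hypotheses are invariant under reversing all edges. It therefore suffices to show that a matching $M$ of edges entering $I$ from $V\setminus(I\cup\partial I)$ has at most $2m$ edges.

Let $I^+$ be the set of vertices outside $I\cup Z$ that are reachable from $I$ in $G-Z$. Let $I^-=V\setminus(I\cup Z\cup I^+)$. Both $(I^-,Z,I\cup I^+)$ and $(I^-\cup I,Z,I^+)$ are one-way partitions of $G$, and they restrict to one-way partitions of $H$. The first gives $|M|\le m+z$. This settles the case $m\ge z$.

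Suppose $m<z$. By the second partition and König's theorem, there is a set $D$ of at most $m$ vertices covering all edges of $H$ from $I$ to $I^+$. Set
$$Z'=D\cup\{v\in Z: v\text{ has an in-neighbour in }I\}.$$
Then $|Z'|\le2z$, and no edge of $H-Z'$ leaves $I$.

The tail of an edge of $M$ has an out-neighbour in $I$ and is not in $\partial I$. So it has no in-neighbour in $I$. Hence $M$ meets $Z'$ only in $D$, and at least $|M|-m$ of its edges survive in $H-Z'$. These edges cross a one-way partition of $H$ with middle part $Z'\cap V(H)$. It follows that $|M|-m\le m$. ∎

**Theorem 6.** *Let $\mathrm{dtw}(G)\le w$ and $z=3w+5$. One can construct in time $f(w)\cdot|G|^{O(1)}$ a subtree layout with $O(|V|)$ nodes and thickness at most $2z$ that has the following property. For every subgraph $H$ and tree edge $a$, every matching of edges of $H$ crossing $a$ has size at most $4\nu_{2z}(H)$.*

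*Proof.* We recursively process pairs $(C,S)$, starting with $(V,\emptyset)$. In every later pair, $C$ is a strong component of $G-S$ and $|S|\le2w+3$.

Choose $Y$ for $S$ by Lemma 1, and choose $u\in C$. Set
$$Z_C=S\cup Y\cup\{u\},\qquad W_C=C\cap Z_C.$$
Then $|Z_C|\le z$ and $W_C\neq\emptyset$. Let $C_1,\dots,C_r$ be the strong components of $G-Z_C$ inside $C$, in topological order.

Let $K_i$ be the strong component of $G-Y$ containing $C_i$, and set $S_i=Y\cup\{u\}\cup(S\cap K_i)$. Then $|S_i|\le2w+3$. The strong component of $G-S_i$ containing $C_i$ lies in $K_i$, so it avoids $Z_C$ and equals $C_i$. We recurse on the pairs $(C_i,S_i)$.

The tree $T$ has a downward path $x_{C,0},\dots,x_{C,r}$ for each set $C$. For $i\ge1$, the node $x_{C_i,0}$ is a further child of $x_{C,i}$. The sets $W_C$ partition $V$, so $T$ has at most $2|V|$ nodes. For $v\in W_C$ put $h(v)=x_{C,0}$. Let $I_x$ be the set of vertices $v$ for which $h(v)$ is a descendant of $x$, including $x$ itself. Thus
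$$I_{x_{C,0}}=C,\qquad I_{x_{C,i}}=C_i\cup\dots\cup C_r\quad(i\ge1).$$
A walk in $G-Z_C$ between two vertices of $C$ stays in $C$ and visits the $C_i$ in nondecreasing order. So $Z_C$ guards each $C_i$ and each $C_i\cup\dots\cup C_r$. Every $I_x$ therefore has a guard of size at most $z$.

Define
$$T_v=\{h(v)\}\cup\{x: v\in\partial I_x\}.$$
Each node lies in at most $2z$ of these sets. We claim that $T_v$ is a subtree with top node $h(v)$.

Let $v\in\partial I_x$. Let $y$ be the highest ancestor of $x$ with $v\notin I_y$, and let $p$ be its parent. All nodes from $x$ to $y$ belong to $T_v$. Suppose that $p=x_{C,i}$ with $i\ge1$. Then $I_y$ is one of the sets $C_i$ and $C_{i+1}\cup\dots\cup C_r$, and $v$ lies in the other. Edges between these sets go in only one direction, which contradicts $v\in\partial I_y$. Hence $p=x_{C,0}$ for some $C$, and $v\in I_p\setminus I_y=W_C$. So $p=h(v)$, proving the claim.

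An edge crossing the tree edge above $x$ joins $I_x$ to $V\setminus(I_x\cup\partial I_x)$. Lemma 5 completes the proof. ∎

**Corollary 1.** *If $\mathrm{dtw}(H)\le w$ and $z=3w+5$, then $\mathrm{tw}(H)\le12\nu_{2z}(H)+6z$.*

*Proof.* Apply the construction to $G=H$. A matching between $I_x$ and its complement has at most $4\nu_{2z}(H)+z$ edges. Refine the sets $I_x$ by splitting off the vertices of each $W_C$ one at a time. This adds at most $z$ to the bound, and Lemma 3 applies. ∎

## 5. Proof of Theorem 1

Theorem 1 will follow from its semiring version.

**Theorem 7.** *Let $\mathrm{dtw}(G)\le w$. The total weight of the labelled subgraphs $H$ with $H\models\varphi$ and $\nu_{6w+10}(H)\le m$ can be computed in $f(\varphi,w,m)\cdot|G|^{O(m+1)}$ steps.*

*Proof.* The condition $\nu_{6w+10}(H)\le m$ is expressible in MSO$_2$, so we add it to $\varphi$. Take the layout of Theorem 6, and let $h(v)$ be the top node of $T_v$.

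Colour the vertices of $G$ with $2z$ colours so that intersecting subtrees have different colours. This can be done greedily by increasing depth of $h(v)$, since every earlier subtree meeting $T_v$ contains $h(v)$. A vertex $v$ is then determined by its colour and any node $p\in T_v$. Namely, $h(v)$ is the lowest ancestor of $p$ that is the top node of a subtree of that colour.

We build a digraph $G'$ on the nodes of $T$, ordered by preorder.

- Each node has one allowed label, of weight $1$. It records whether the node is the root, its number of children, and the colours of the subtrees whose top node it is.
- Each tree edge is directed away from the root and has one special allowed label, of weight $1$.
- Each vertex $v$ of $G$ gives a *vertex loop* at $h(v)$. Its allowed labels record the colour of $v$ and some $\lambda\in\Lambda$, and have weight $\omega(v,\lambda)$.
- Each edge $e=uv$ of $G$ gives an *arc* $e'$ from $p\in T_u$ to $q\in T_v$, where $p$ and $q$ are at minimum distance in $T$. Possibly $p=q$. Its allowed labels record the colours of $u$ and $v$ and some $\lambda\in\Lambda$, and have weight $\omega(e,\lambda)$.

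We use disjoint label sets for these four kinds of objects. The rule above recovers in MSO$_2$ the two vertex loops that represent the ends of an arc. We can therefore compute from $\varphi$, $w$ and $m$ a sentence $\varphi'$ stating the following about a subgraph $H'$ of $G'$.

1. It contains all of $T$. That is, the root is present, and each present node has its recorded number of outgoing tree edges.
2. With each arc, it contains the vertex loops representing the ends of that arc.
3. The labelled digraph $H$ represented by its vertex loops and arcs satisfies $\varphi$.

The map $H'\mapsto H$ is a weight-preserving bijection between the admissible solutions for $\varphi'$ and those for $\varphi$.

It remains to bound $\mathrm{tw}(H'^<)$. Let $D_x$ be the set of descendants of a non-root node $x$, and let $a$ be the tree edge above $x$. Suppose that an arc $e'$ has exactly one end in $D_x$. By the minimality of the distance, $e=uv$ crosses $a$, and the ends of $e'$ are the nodes of $T_u$ and $T_v$ nearest to $a$. So if two such arcs come from edges with a common end, the arcs also have a common end. By Theorem 6, a matching of such arcs in $H'$ has size at most $4m$.

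The set $D_x$ is an interval of the preorder. The only other edges of $H'^<$ leaving it are $a$ and at most two edges between consecutive nodes. Now split each $D_x$ into $\{x\}$ and $D_x\setminus\{x\}$, and split the latter according to the children of $x$. Every resulting cut has matchings of size at most $4m+4$. By Lemma 3, $\mathrm{tw}(H'^<)\le12m+12$. Since $|G'|=O(|G|)$, Theorem 5 gives the result. ∎

**Proof of Theorem 1.** Take $R=\mathbb N[\Omega][y]/(y^{|V|+1})$. With its prescribed label, give each vertex weight $y$ and each edge $e$ weight $\mu(e)$. Give all other labels weight zero. The desired number is the coefficient of $\alpha y^l$ in the value computed by Theorem 7. All coefficients that occur have at most $f(\varphi,w,m)\cdot|G|^{O(1)}$ bits. So each semiring operation takes time of the same form. ∎

## 6. Proofs of the Hardness Results

### 6.1. Cells

Let $P_1,\dots,P_r$ be disjoint nonempty vertex sets of a digraph $H$, called *cells*. The *cell graph* $\Gamma$ is the simple graph on the cells in which two cells are adjacent when $H$ has an edge between them.

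Choose one *representative* in every weak component of every $H[P_i]$. Let $\Pi$ be the lattice of those partitions of the representatives in which each block lies inside one cell. For $\pi\in\Pi$, the *classes* of $H$ are the blocks of $\pi$ and the singletons of all other vertices. No edge has both ends in one class.

For a graph $Q$, possibly with loops, define the *host* $G(\pi,Q)$ as follows. A class $K$ inside a cell has one copy $(K,y)$ for each $y\in V(Q)$. Every other class has a single copy. Each copy is labelled by its class. If $H$ has an edge from class $K$ to class $K'$, put an edge from each copy of $K$ to each copy of $K'$, subject to two restrictions:

- if $K$ and $K'$ lie in the same cell, the second coordinates must be equal;
- if they lie in different cells, the second coordinates must be adjacent in $Q$.

For fixed $y$, the copy of a cell $P_i$ is obtained from $H[P_i]$ by gluing different weak components at single vertices. Such gluing does not increase treewidth and does not create directed cycles.

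We use the theorem of Dalmau and Jonsson [10]. It states that counting homomorphisms from $\Gamma$ to $Q$, parameterized by $\Gamma$, is #W[1]-hard whenever $\Gamma$ ranges over a recursively enumerable class of unbounded treewidth.

**Lemma 6.** *Suppose that one can enumerate digraphs $H\in\mathcal H$ with cells so that the cell graphs have unbounded treewidth and all hosts belong to $\mathcal G$. Then $\mathcal H$ is not tractable on $\mathcal G$, unless FPT = W[1].*

*Proof.* Given $\Gamma$ and $Q$, find by enumeration a digraph $H$ with cell graph $\Gamma$. Call a map $y:\bigcup_iP_i\to V(Q)$ *consistent* if it assigns equal values to the ends of each edge inside a cell, and adjacent values to the ends of each edge between cells. Let $e(\pi)$ be the number of consistent maps that are injective on each block of $\pi$. Let $c(\pi)$ be the number that are constant on each block.

Label each vertex of $H$ by its class. Then $e(\pi)$ is the number of label-preserving embeddings of $H$ in $G(\pi,Q)$. This equals the number of subgraphs isomorphic to the labelled digraph $H$, multiplied by its number of automorphisms. A first order sentence defines the labelled digraph $H$ up to isomorphism. So tractability would let us compute every $e(\pi)$ in fixed-parameter time.

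Let $\operatorname{mob}$ be the Möbius function of $\Pi$, and let $\hat0,\hat1$ be its least and greatest elements. Inclusion-exclusion over equalities gives
$$e(\pi)=\sum_{\sigma\le\pi}\operatorname{mob}(\hat0,\sigma)\,c(\sigma).$$
By Möbius inversion,
$$\operatorname{mob}(\hat0,\hat1)\,c(\hat1)=\sum_{\pi\in\Pi}\operatorname{mob}(\pi,\hat1)\,e(\pi).$$
If $P_i$ has $n_i$ representatives, then $\operatorname{mob}(\hat0,\hat1)=\prod_i(-1)^{n_i-1}(n_i-1)!\neq0$. Finally, $c(\hat1)$ counts the consistent maps that are constant on cells. These are the homomorphisms from $\Gamma$ to $Q$. ∎

In each application below, suitable digraphs and cells can be found by exhaustive search in an enumeration of $\mathcal H$.

### 6.2. Proof of Theorem 3

If $\theta$ is bounded, apply Theorem 5 with a topological order of $G$.

Suppose that $\theta$ is unbounded. Let $W$ be a planar graph of maximum degree three and arbitrarily large treewidth. Form $W'$ by replacing each edge $uv$ with edges $ux$ and $yv$ and two internally disjoint paths of length two between new vertices $x$ and $y$. The graph $W'$ is planar and has maximum degree three. Every graph of sufficiently large treewidth contains $W'$ as a minor [19], and hence contains a subdivision of it. So some acyclic $H\in\mathcal H$ has a topological order for which $H^<$ contains a subdivision of $W'$.

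Call an edge of $H^<$ *black* if it comes from $H$, and *red* otherwise. The red edges lie on one path, so every cycle contains a black edge. For each edge of $W$, keep one of the two paths from $x$ to $y$ that contains a black edge. We obtain a subdivision of $W$ with a black edge on each subdivided edge.

Take as cells the components formed by the red edges of this subdivision, including its vertices that meet no such edge. The cell graph contains a subdivision of $W$. The cells are intervals of the topological order. In a host, all edges outside the copies of cells therefore go forward in this order, and each copy of a cell is acyclic. So all hosts are acyclic, and Lemma 6 applies. ∎

### 6.3. Proof of Theorem 2

**(a) implies (b).** By Lemma 2, every subgraph of a member of $\mathcal D_w$ belongs to $\mathcal D_{3w+4}\subseteq\mathcal D_{6w+10}$. By (a), $\nu_{6w+10}$ is bounded on $\mathcal H\cap\mathcal D_{6w+10}$. Theorem 1 gives tractability, and Corollary 1 gives bounded treewidth.

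**(b) implies (a).** Suppose that $\mathcal H\cap\mathcal D_w$ has treewidth at most $t$ and that $\nu_w$ is unbounded on it. Fix $g\ge2$ and let $L=g^2$. Choose a member $H$ with a one-way partition $(A,Z,B)$, where $|Z|\le w$, and a matching $M$ from $A$ to $B$ that is sufficiently large in terms of $t$ and $L$.

We first cut $H$ into a sequence of pieces. Take a rooted tree decomposition of width at most $t$ with at most two children per node. Assign each edge of $M$ to a bag containing it. Descend from the root, always moving to a child whose subtree has the most assigned edges. In one step the count goes from $n$ to at least $(n-t-1)/2$, and at a leaf it is at most $t+1$. Since $M$ is large, we can delete $3L-1$ edges of this descending path so that each remaining subtree has at least $2t+3$ assigned edges.

Let $V_1,\dots,V_{3L}$ be the unions of the bags of these subtrees, in order. They form a path decomposition of $H$. Put
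$$S_j=V_j\cap V_{j+1},\qquad S_0=S_{3L}=\emptyset,\qquad X_j=V_j\setminus(S_{j-1}\cup S_j).$$
Then $|S_j|\le t+1$. The sets $X_j$ are pairwise nonadjacent, and each contains both ends of an edge of $M$.

Next we superimpose the three thirds of this sequence, using different shifts on $A$ and on $B$. For a shift vector $d=(d_1,d_2,d_3)$, define
$$N_d(i)=\{(c-1)L+i-d_c:\ c\in\{1,2,3\},\ 1\le i-d_c\le L\}.$$
The cells are
$$P_i=A\cap\bigcup_{j\in N_{(0,0,0)}(i)}X_j\quad(1\le i\le L),\qquad P'_i=B\cap\bigcup_{j\in N_{(0,1,g)}(i)}X_j\quad(1\le i\le L+g).$$
The edges of $M$ make $P_i$ adjacent to $P'_i$, $P'_{i+1}$ and $P'_{i+g}$. Contracting each edge $P_iP'_i$ shows that the cell graph has a $g\times g$ grid minor.

It remains to bound the directed treewidth of the hosts. After deleting $Z$, a host consists of an $A$-side and a $B$-side, with no edge from the second to the first. Fix one side and its shift vector $d$. The sets
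$$\Sigma_i=S_L\cup S_{2L}\cup\bigcup_{j\in N_d(i)}(S_{j-1}\cup S_j)$$
have size at most $8(t+1)$. They form a path decomposition of $H[\bigcup_jS_j]$, because a vertex that occurs in two different thirds belongs to $S_L\cup S_{2L}$.

Every vertex of the side lies in $\bigcup_jS_j$ or in a copy of a cell. Each copy of the $i$-th cell has treewidth at most $t$, and all its neighbours on this side belong to $\Sigma_i$. Add $\Sigma_i$ to every bag of a decomposition of that copy, and attach the result at $\Sigma_i$. This shows that the side has treewidth at most $9t+8$.

By Lemma 2, all hosts have directed treewidth at most $3(w+9t+8)+4$, independently of $g$. Lemma 6 now contradicts (b).

**Acyclic classes.** We have $\theta(H)\ge\mathrm{tw}(H)$. By Theorem 3, tractability on $\mathcal D_0$ already forces bounded treewidth.

**Classes closed under subdivision.** Suppose that $\nu_w$ is unbounded on $\mathcal H\cap\mathcal D_w$. Let $\Gamma$ be any grid, with its bipartition. Choose $H\in\mathcal H\cap\mathcal D_w$ with a one-way partition $(A,Z,B)$, where $|Z|\le w$, and a matching $\{a_eb_e:e\in E(\Gamma)\}$ from $A$ to $B$. Subdivide each of these edges into a path $a_ep_eq_eb_e$. The resulting digraph belongs to $\mathcal H$.

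For a vertex $x$ on the first side of $\Gamma$, take the cell $\{p_e:x\in e\}$. For $x$ on the second side, take $\{q_e:x\in e\}$. The cell graph is $\Gamma$. In a host with $Z$ deleted, the copies of the new vertices lie on no cycle, and all other strong components are subgraphs of $H$. By Lemma 2 the hosts belong to $\mathcal D_{6w+4}$. By Lemma 6, $\mathcal H$ is not tractable on that class. ∎

### 6.4. Proof of Proposition 2

Chitnis [7] proved that under ETH the edge-disjoint paths problem with $p$ terminal pairs has no $f(p)\cdot n^{o(p)}$ algorithm on acyclic digraphs. Attaching pendant edges at the terminals and taking the line digraph gives the same bound for vertex-disjoint paths with distinct terminals. A solution has $\nu_{10}\le p+10$ by Proposition 1, and it is definable once the terminals are labelled. This proves the first claim.

For the second claim, pad the instance so that $p=k(w+1)$. Index the pairs as $(s_{i,j},t_{i,j})$, with $1\le i\le k$ and $0\le j\le w$. Add labelled vertices $u_1,\dots,u_w$ and all edges $t_{i,j-1}u_j$ and $u_js_{i,j}$. The new digraph has directed treewidth at most $w$.

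Let $\varphi$ say that all new edges are present and that deleting the new vertices leaves $p$ disjoint paths with the prescribed ends. Every such subgraph is a union of $k$ directed paths. One exists exactly when the original instance has a solution. ∎

## 7. Tree-Zig-Zag Number vs Directed Treewidth

We recall the definition from [11]. Place the vertices of $G$ injectively on the nodes of a rooted binary tree. Each node defines a cut, separating the vertices placed on its descendants from the rest. The *tree-zig-zag number* $\mathrm{tzn}(G)$ is the minimum, over all placements, of the largest number of times that a simple directed path crosses one of these cuts.

The *cylindrical grid of order $s$* has vertices $(i,j)$ with $1\le i\le s$ and $j\in\mathbb Z_{2s}$. The edges $(i,j)\to(i,j+1)$ form $s$ concentric cycles. There are also outward edges $(i,j)\to(i+1,j)$ for odd $j$, and inward edges $(i+1,j)\to(i,j)$ for even $j$.

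A *butterfly minor* is obtained from a subgraph by contracting edges that are the only edge leaving their tail or the only edge entering their head. Kawarabayashi and Kreutzer [14] proved that, for each $s$, every digraph of sufficiently large directed treewidth has the cylindrical grid of order $s$ as a butterfly minor.

**Proof of Theorem 4.** Taking subgraphs does not increase $\mathrm{tzn}$. Suppose that $uv$ is the only edge leaving $u$. After contracting it, place the new vertex where $v$ was. A path through the new vertex lifts to a path through $v$, with $u$ possibly inserted, and the lift crosses each cut at least as often. The other kind of contraction is symmetric. So $\mathrm{tzn}$ is monotone under butterfly minors. It remains to show that the grid of order $s\ge2$ has $\mathrm{tzn}\ge s/6-1$.

Fix a placement, and mark one vertex on each concentric cycle. Descend from the root to a child with the most marks below it, until at most $2s/3$ marks remain. This gives a cut $(I,V\setminus I)$ with at least $s/3-1/2$ marks on each side.

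Suppose that one concentric cycle lies inside $I$ and another lies outside $I$. Travel back and forth between them along the radial paths $j=1,\dots,2s$, advancing one step along a cycle after each trip. This simple path crosses the cut at least $2s$ times.

Otherwise at least $s/3-1/2$ concentric cycles meet both sides. Select at least half of them whose indices have the same parity. On each, choose a two-edge segment that starts at an odd position and contains a crossing edge. Join each segment to the next as follows: step outward, follow the next cycle to the position where the next segment starts, and then move outward to that segment. The result is a simple path with at least $s/6-1/4$ crossings. ∎

The polynomial directed grid theorem announced in [5] would make the bound in Theorem 4 polynomial.

## 8. Conclusion

We extended the metatheorem of [11] from unions of paths to all subgraphs of bounded one-way matching number, with an exponent that is optimal under ETH. We also showed that this condition is necessary for classes of bounded treewidth, for acyclic classes, and for classes closed under subdivision.

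Two questions remain open. First, we do not know whether the treewidth clause in Theorem 2(b) can be omitted for every class. A counterexample would need unbounded treewidth at some fixed directed treewidth, and could be neither acyclic nor closed under subdivision. Second, the lower bounds in Theorems 2 and 3 concern counting in labelled digraphs. The corresponding classification of decision problems may be different.

## References

1. S. Ahal and Y. Rabinovich. On complexity of the subpattern problem. *SIAM J. Discrete Math.* 22, 2008.
2. S. Arnborg, J. Lagergren and D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms* 12, 1991.
3. B. A. Berendsohn, L. Kozma and D. Marx. Finding and counting permutations via CSPs. *Algorithmica* 83, 2021.
4. M. Bressan, M. Lanzinger and M. Roth. The complexity of pattern counting in directed graphs, parameterised by the outdegree. *STOC*, 2023.
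5. V. Campos, A. Ibiapina, R. Lopes, R. Nogueira and I. Sau. Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem. arXiv:2611.34710, 2026.
6. V. Campos, R. Lopes, A. K. Maia and I. Sau. Adapting the Directed Grid Theorem into an FPT algorithm. *SIAM J. Discrete Math.* 36, 2022.
7. R. Chitnis. A tight lower bound for edge-disjoint paths on planar DAGs. arXiv:2101.10742, 2021.
8. B. Courcelle. The monadic second-order logic of graphs I. *Inform. and Comput.* 85, 1990.
9. R. Curticapean, H. Dell and D. Marx. Homomorphisms are a good basis for counting small subgraphs. *STOC*, 2017.
10. V. Dalmau and P. Jonsson. The complexity of counting homomorphisms seen from the other side. *Theoret. Comput. Sci.* 329, 2004.
11. M. de Oliveira Oliveira. An algorithmic metatheorem for directed treewidth. *Discrete Appl. Math.* 204, 2016. arXiv:1410.0589.
12. A. C. Giannopoulou, S. Kreutzer and S. Wiederrecht. Excluding a planar matching minor in bipartite graphs. *J. Combin. Theory Ser. B* 164, 2024.
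13. T. Johnson, N. Robertson, P. D. Seymour and R. Thomas. Directed tree-width. *J. Combin. Theory Ser. B* 82, 2001.
14. K. Kawarabayashi and S. Kreutzer. The directed grid theorem. *STOC*, 2015.
15. R. Lopes and I. Sau. Finding subdigraphs in digraphs of bounded directed treewidth. *LAGOS*, 2025. arXiv:2508.13830.
16. P. Madhusudan and G. Parlato. The tree width of auxiliary storage. *POPL*, 2011.
17. J. A. Makowsky. Algorithmic uses of the Feferman–Vaught theorem. *Ann. Pure Appl. Logic* 126, 2004.
18. N. Robertson and P. D. Seymour. Graph minors II. Algorithmic aspects of tree-width. *J. Algorithms* 7, 1986.
19. N. Robertson and P. D. Seymour. Graph minors V. Excluding a planar graph. *J. Combin. Theory Ser. B* 41, 1986.
20. N. Robertson and P. D. Seymour. Graph minors XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* 63, 1995.
21. M. Vatshelle. *New Width Parameters of Graphs.* PhD thesis, University of Bergen, 2012.
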